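\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Continuous wavelet transforms from discrete dilation groups:\\ Condition numbers and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed matrix group $H$ is admissible if the quasiregular representation of $\RR^k\rtimes H$ gives rise to an isometric wavelet transform. The known general criteria refer to the behaviour of almost every dual orbit, which is hard to determine for nonamenable discrete groups. We solve the admissibility problem for all closed subgroups of $\GL(3,\RR)$ that are Zariski dense modulo scalars. Such a group is admissible iff it contains a matrix that changes volume and, up to scalars, at most $T^{1/2+o(1)}$ matrices of condition number at most $T$. The critical growth rate is included, and finite generation is not assumed. We also prove that in every dimension $k\ge4$, admissibility of finitely generated discrete groups of rational matrices is undecidable.
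\end{abstract}

\section*{Introduction}

The description of the wavelet transform as a matrix coefficient of the affine group \cite{GMP} leads to the question which matrix groups $H$ can take over the role of the dilations in higher dimensions. For irreducible representations the answer is given by open dual orbits with compact stabilizers; see \cite{BT}, and \cite{CFO} for a classification in dimension three. F\"uhr and Mayer \cite{FM} and Laugesen, Weaver, Weiss and Wilson \cite{LWWW} dropped irreducibility, which brought discrete groups into the theory. They found necessary conditions and slightly stronger sufficient ones, and \cite{FM} related these to the Plancherel measure of $\RR^k\rtimes H$. F\"uhr \cite{Fu} later proved that a weakly admissible vector exists precisely when almost all stabilizers are compact and the dual orbit space is standard up to a null set.

These results turn admissibility into a question about the measurable dynamics of the dual action. That question has been answered in terms of the matrices for singly generated groups \cite{LSST} and for large classes of abelian groups \cite{BCFM}. For a discrete subgroup of $\SL(2,\RR)$ it is the classical question whether the horospheric limit set is null \cite{Ka}. For Zariski dense discrete subgroups of $\SL(3,\RR)$, a class that contains free groups and surface groups as well as lattices, we know of no earlier criterion.

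The main purpose of this paper is to show that for these groups a single number decides. One counts the elements of $H$, up to scalars, whose condition number $\|h\|\,\|h^{-1}\|$ is at most $T$. Theorem \ref{main} says that $H$ is weakly admissible iff the growth exponent of this count is at most $1/2$. Below $1/2$ this follows from the Borel--Cantelli lemma. The content of the theorem is that the condition is also necessary, and that it remains sufficient at the threshold. Both statements fail without Zariski density. In geometric terms, the theorem determines which Zariski dense discrete groups have a measurable fundamental domain on the real projective plane.

There are four sections. Section 1 reduces admissibility to the escape of dual orbits to infinity, and contains the main theorem and its consequences. Sufficiency is proved in Section 2, by a shadow estimate in the spirit of Patterson and Sullivan \cite{Su}, followed by a magnification at a density point. Necessity is proved in Section 3. Here we construct a random walk of large entropy, and use a theorem of Li, Pan and Xu \cite{LPX} together with Marstrand's projection theorem. Semigroups that retain most of the growth of a discrete group are a familiar tool \cite{BJ,Qu,JLPX}, and projection theorems were applied to recurrence problems for Kleinian groups by Dufloux \cite{Du}. Section 4 shows that from dimension four on, no algorithm decides admissibility. Three elementary lemmas on matrix products are kept in an appendix.

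We now fix notation. Let $H<\GL(k,\RR)$ be closed, with left Haar measure $\mu_H$. The group $G=\RR^k\rtimes H$ acts on ${\rm L}^2(\RR^k)$ by
\[ (\pi(x,h)f)(y)=|\det h|^{-1/2}f(h^{-1}(y-x)). \]
A vector $\psi$ is {\bf admissible} if $f\mapsto\langle f,\pi(\cdot)\psi\rangle$ is an isometry into ${\rm L}^2(G)$, and {\bf weakly admissible} if this map is bounded and injective. We apply the same words to $H$ if such a vector exists. Frequencies $\xi$ are row vectors, and the dual action is $\xi\mapsto\xi h$. By \cite{FM,LWWW}, $\psi$ is admissible iff the Calder\'on function
\[ \xi\mapsto\int_H|\widehat\psi(\xi h)|^2\,d\mu_H(h) \]
equals $1$ almost everywhere. It is weakly admissible iff this function is essentially bounded and positive almost everywhere.

Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm. For $g\in\SL(3,\RR)$ the singular values $\sigma_1\ge\sigma_2\ge\sigma_3$ and the condition number $\kappa$ satisfy
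\begin{equation}\label{sv}
\sigma_1(g)=\|g\|,\qquad \sigma_1(g)\sigma_2(g)=\|{\wedge^2}g\|=\|g^{-1}\|,\qquad \kappa(g)=\|g\|\,\|g^{-1}\|=\sigma_1(g)^2\sigma_2(g).
\end{equation}
In particular $\sigma_2(g^{-1})=\sigma_2(g)^{-1}$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

\section{Admissibility and escaping orbits}

\begin{defn}
A discrete group $\Gamma<\SL(k,\RR)$ is {\bf escaping} if for almost every $\xi$ and all $R>0$, only finitely many $\gamma\in\Gamma$ satisfy $|\xi\gamma|\le R$.
\end{defn}

This is total dissipativity of the dual action. The following lemma is close to the criteria in \cite{FM,Fu}. We prove it in the form needed here, which includes a formula for a weakly admissible vector.

\begin{lemma}\label{escape}
Let $\Gamma<\SL(k,\RR)$ be discrete and let $H<\GL(k,\RR)$ be closed.
\begin{itemize}
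\item[(a)] If $\Gamma\subset H$ and $H$ is weakly admissible, then $\Gamma$ is escaping.
\item[(b)] If $H\subset\RR^\times\Gamma$ and $\Gamma$ is escaping, then
\begin{equation}\label{psi}
|\widehat\psi(\xi)|^2=|\xi|^{-k}e^{-|\xi|}\Big(\sum_{\gamma\in\Gamma}|\xi\gamma|^{-k-1}\Big)^{-1}
\end{equation}
defines a weakly admissible vector for $H$. In this case $H$ is admissible iff $|\det h|\ne1$ for some $h\in H$.
\item[(c)] If $\sum_{\gamma\in\Gamma}\|\gamma\|^{-1}<\infty$, then $\Gamma$ is escaping.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $F\ge0$ is measurable and $0<\sum_\gamma F(\xi\gamma)<\infty$ almost everywhere. After dividing by this sum we may assume that it equals $1$. For integrable $\phi\ge0$ we then have $\int F(\xi)\sum_\gamma\phi(\xi\gamma)\,d\xi=\int\phi$. Since the translates of $\{F>0\}$ cover a conull set,
\begin{equation}\label{hopf}
\sum_{\gamma\in\Gamma}\phi(\xi\gamma)<\infty\quad\text{almost everywhere.}
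\end{equation}

For (a), write $H$ as a disjoint union of sets $\gamma D$, with $D$ Borel. If $\psi$ is weakly admissible, put $F(\xi)=\int_D|\widehat\psi(\xi h)|^2d\mu_H(h)$. Then $\sum_\gamma F(\xi\gamma)$ is the Calder\'on function, and we apply (\ref{hopf}) to indicator functions of balls.

For (b), let $F$ be the indicator function of $\{\xi:|\xi|=\min_\gamma|\xi\gamma|\}$, and $\phi(\xi)=(1+|\xi|)^{-k-1}$. By (\ref{hopf}), the series in (\ref{psi}) converges on a conull $H$-invariant set. There we have $|\widehat\psi(\xi)|^2=\theta(\xi)|\xi|e^{-|\xi|}$, where $\theta>0$ is invariant under scalars and $\sum_\gamma\theta(\xi\gamma)=1$. In particular $\psi\in{\rm L}^2$. The group $Z$ of scalars in $H$ is open and central, so $H$ is unimodular. Integration over the cosets of $Z$ shows that the Calder\'on function is positive and at most
\[ \sup_{r>0}\int_Z r|z|e^{-r|z|}\,d\mu_H(z). \]
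This is finite for every closed subgroup $Z$ of $\RR^\times$.

If $|\det|=1$ on $H$, then $G$ is unimodular and $H$ is not admissible \cite{LWWW}. If $|\det h_0|>1$ for some $h_0\in H$, we follow \cite{FM}. Let $F_0$ be $|\widehat\psi|^2$ divided by its Calder\'on function. The level sets of the latter give a partition into $H$-invariant sets $U_n$ with $\int_{U_n}F_0<\infty$. Put $F_1(\xi)=F_0(\xi h_0^{m_n})$ on $U_n$. By unimodularity $\int_HF_1(\xi h)\,d\mu_H(h)=1$ almost everywhere, and $F_1$ is integrable if the $m_n$ are large enough. So $F_1^{1/2}$ is the Fourier transform of an admissible vector.

For (c), the set $\{\xi:|\xi|\le R,\ |\xi\gamma|\le R\}$ has measure at most $CR^k/\|\gamma\|$, and the Borel--Cantelli lemma applies.
\end{proof}

For $H<\GL(3,\RR)$ we put
\[ \Gamma_H=\{(\det h)^{-1/3}h:h\in H\}<\SL(3,\RR). \]
This group is Zariski dense in $\SL(3,\RR)$ unless a subgroup of finite index preserves a line, a plane or a nonzero quadratic form. The {\bf growth exponent} of a group $\Gamma<\SL(3,\RR)$ is
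\[ \delta(\Gamma)=\limsup_{T\to\infty}\frac{\log\#\{\gamma\in\Gamma:\kappa(\gamma)\le T\}}{\log T}\in[0,\infty]. \]
It is the abscissa of convergence of $\sum_\gamma\kappa(\gamma)^{-s}$, and it is infinite if $\Gamma$ is not discrete.

\begin{thm}\label{main}
Let $H<\GL(3,\RR)$ be closed, with $\Gamma_H$ Zariski dense in $\SL(3,\RR)$. The following are equivalent:
\begin{itemize}
\item[(a)] $H$ is weakly admissible.
\item[(b)] $\delta(\Gamma_H)\le1/2$.
\item[(c)] $\Gamma_H$ is discrete and escaping.
\end{itemize}
The group $H$ is admissible iff these conditions hold and $|\det h|\ne1$ for some $h\in H$.
\end{thm}

\begin{proof}
Proposition \ref{small} below gives (b)$\Rightarrow$(c). Lemma \ref{escape}(b) gives (c)$\Rightarrow$(a), and it reduces the last statement to the equivalence.

Assume (a). Let $\Lambda\subset H$ be the closure of $[H,H]=[\Gamma_H,\Gamma_H]$. It is Zariski dense in $\SL(3,\RR)$. Its Lie algebra is normalized by $\Gamma_H$, hence is $0$ or $\mathfrak{sl}(3,\RR)$. In the second case all dual stabilizers in $H$ are noncompact, so a Calder\'on function takes only the values $0$ and $\infty$. Thus $\Lambda$ is discrete. The identity component of its normalizer in $\SL(3,\RR)$ centralizes $\Lambda$ and is therefore trivial. So $\Gamma_H$ is discrete as well.

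If $\delta(\Gamma_H)>1/2$, then $\delta(\Lambda)>1/2$ by Lemma \ref{comm}, and $\Lambda$ is not escaping by Proposition \ref{large}. This contradicts Lemma \ref{escape}(a).
\end{proof}

\begin{cor}\label{conseq}
Let $H$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $H$ is (weakly) admissible iff the transposed group is.
\item[(b)] If $H$ is discrete, it is weakly admissible iff all its finitely generated subgroups are.
\item[(c)] If $\Gamma_H$ is discrete, it has a measurable fundamental domain for Lebesgue measure on the projective plane iff $\delta(\Gamma_H)\le1/2$.
\end{itemize}
\end{cor}

\begin{proof}
Transposition preserves $\kappa$ and the determinant, which gives (a). In (b), weak admissibility passes to subgroups by Theorem \ref{main} and Lemma \ref{escape}(b). Conversely, if $H$ is discrete then so is $\Gamma_H$, as in the last proof. If $\delta(\Gamma_H)>1/2$, Lemma \ref{comm} and Proposition \ref{large} give a finitely generated subgroup of $[H,H]$ that is not escaping.

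For (c), note that the action is free almost everywhere. If $\Gamma_H$ is escaping, the directions of the vectors that are shortest in their orbit form a set meeting almost every projective orbit in a finite nonempty set. Choosing the first point in a Borel ordering gives a fundamental domain. Conversely, the cone over a fundamental domain provides a function $F$ to which (\ref{hopf}) applies.
\end{proof}

\begin{rem}\label{planch}
Let $H<\GL(k,\RR)$ be discrete. The dual action is essentially free, and the von Neumann algebra of $G$ is ${\rm L}^\infty(\RR^k)\rtimes H$. Such a crossed product is of type I iff the action has a measurable fundamental domain, which by \cite{Fu} means that $H$ is weakly admissible. For discrete $H$, Theorem \ref{main} therefore also determines when the regular representation of $G$ is of type I, the hypothesis under which Plancherel theory is applied in \cite{FM}.
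\end{rem}

\begin{rem}
Zariski density is needed in both directions. A lattice in ${\rm SO}(2,1)$ has $\delta=1/2$, but it is not escaping, because its geodesic flow is recurrent. On the other hand, take a Schottky subgroup of $\SL(2,\RR)$ whose limit set has dimension greater than $1/2$, and embed it as a diagonal block. It has $\delta>1/2$, but it is escaping, because the limit set is null. By the theorem, no Zariski dense group containing it is weakly admissible.

Positive examples come from convex projective geometry. If a discrete group $\Gamma<\SL(3,\RR)$ preserves a properly convex domain in the projective plane, then $2\delta(\Gamma)$ is its critical exponent for the Hilbert metric, which is at most $1$ by \cite{Th}. Hence $2^{\ZZ}\Gamma$ is admissible for every Zariski dense $\Gamma$ of this kind.
\end{rem}

\section{Groups of small growth}

Throughout this section $\Gamma<\SL(3,\RR)$ is Zariski dense with $\delta(\Gamma)\le1/2$. In particular it is discrete. Lemma \ref{generic} provides a finite set $E\subset\Gamma$ such that for all $a,b\in\Gamma$ there is $e\in E$ with
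\begin{equation}\label{aligned}
\|aeb\|\ge c\|a\|\,\|b\|,\qquad\|(aeb)^{-1}\|\ge c\|a^{-1}\|\,\|b^{-1}\|.
\end{equation}
We call such a product {\bf aligned}. By (\ref{sv}) it satisfies $\sigma_i(aeb)\asymp\sigma_i(a)\sigma_i(b)$ for $i=1,2,3$.

We first show that a typical vector can be strongly contracted only by matrices with a large middle singular value.

\begin{lemma}\label{shadow}
For almost every $\xi$ we have $\inf_{\gamma\in\Gamma}\sigma_2(\gamma)|\xi\gamma|^2>0$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ pick a unit column vector $y$ with $|gy|=\|g\|$, and put $f_g=gy/\|g\|$. Then $|\xi f_g|\le|\xi g|/\|g\|$ for all $\xi$. For $1/2<s\le1$, let $\tau_s$ be the distribution of $f_g$ on the unit sphere when $g\in\Gamma$ is chosen with probability proportional to $\kappa(g)^{-s}$.

Fix $\gamma\in\Gamma$. For each $a\in\Gamma$ choose an aligned product $g=\gamma ea$. The map $a\mapsto g$ is at most $\#E$-to-one, and $\kappa(g)\le C\kappa(\gamma)\kappa(a)$. By (\ref{aligned}), $f_g$ lies in the closed set
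\[ O_\gamma=\{f:|\xi f|\le C_0|\xi\gamma|/\|\gamma\|\text{ for all }\xi\}, \]
where $C_0$ depends only on $\Gamma$. Hence $\tau_s(O_\gamma)\ge c\kappa(\gamma)^{-s}$, with $c$ independent of $s$ and $\gamma$. A weak limit point $\tau$ of $\tau_s$ as $s\downarrow1/2$ therefore satisfies
\begin{equation}\label{lower}
\tau(O_\gamma)\ge c\kappa(\gamma)^{-1/2}=c\|\gamma\|^{-1}\sigma_2(\gamma)^{-1/2}\qquad(\gamma\in\Gamma).
\end{equation}

We claim that
\[ M(\xi)=\sup_{r>0}r^{-1}\tau\{f:|\xi f|\le r\} \]
is finite almost everywhere. Split $\tau$ into three parts, the $i$-th one carried by $\{|f_i|\ge1/2\}$. If the coordinates of $\xi$ other than $\xi_i$ are fixed, then $\xi f=f_i(\xi_i-t(f))$, with $t(f)$ independent of $\xi_i$. So the contribution of the $i$-th part is at most four times the Hardy--Littlewood maximal function, evaluated at $\xi_i$, of a finite measure on $\RR$. Fubini's theorem gives the claim.

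By the definition of $O_\gamma$ we have $\tau(O_\gamma)\le C_0M(\xi)|\xi\gamma|/\|\gamma\|$. Comparison with (\ref{lower}) finishes the proof.
\end{proof}

The next step fails for lattices in ${\rm SO}(2,1)$, where $\sigma_2$ is identically $1$.

\begin{lemma}\label{blowup}
For almost every $\xi$ and all $R>0$, only finitely many $\gamma\in\Gamma$ satisfy both $\sigma_2(\gamma)\le1$ and $|\xi\gamma|\le R$.
\end{lemma}

\begin{proof}
By Lemma \ref{shadow}, the closed sets
\[ X_\epsilon=\{\xi:\sigma_2(\gamma)|\xi\gamma|^2\ge\epsilon\text{ for all }\gamma\in\Gamma\},\qquad\epsilon=1,\tfrac12,\tfrac13,\dots, \]
cover a conull set. Almost every $\xi\in X_\epsilon$ is a one-dimensional density point of $X_\epsilon$ on each of the three coordinate lines through $\xi$. Fix such a point, and suppose that there are distinct $\gamma_n$ with $\sigma_2(\gamma_n)\le1$ and $|\xi\gamma_n|\le R$.

Then $N_n=\|\gamma_n\|\to\infty$. After passing to a subsequence, there is a standard basis row vector $u$ such that
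\[ \xi\gamma_n\to\eta,\qquad u\gamma_n/N_n\to v\ne0. \]
Let $t\in\RR$. By the density property there are $t_n\to t$ with $\xi_n=\xi+t_nu/N_n\in X_\epsilon$. For every $g\in\Gamma$ we have $\xi_n\gamma_ng\to(\eta+tv)g$. Since $\|\gamma_n^{-1}\|=\sigma_2(\gamma_n)N_n\le N_n$, we also have
\[ \sigma_2(\gamma_ng)=\frac{\|g^{-1}\gamma_n^{-1}\|}{\|\gamma_ng\|}\le\frac{\|g^{-1}\|N_n}{|u\gamma_ng|}\longrightarrow\frac{\|g^{-1}\|}{|vg|}. \]
The inequality defining $X_\epsilon$, applied to $\xi_n$ and $\gamma_ng$, thus gives
\[ \epsilon\le|(\eta+tv)g|^2\,\frac{\|g^{-1}\|}{|vg|}\qquad(t\in\RR,\ g\in\Gamma). \]
Now $\min_t|(\eta+tv)g|=|\eta g\wedge vg|/|vg|\le|\eta\wedge v|\,\|g^{-1}\|/|vg|$ by (\ref{sv}). Therefore
\[ \epsilon\le|\eta\wedge v|^2\Big(\frac{\|g^{-1}\|}{|vg|}\Big)^3\qquad(g\in\Gamma). \]
Given $g$, Lemma \ref{generic}(a) provides $e\in E$ with $|veg|\ge c|v|\,\|g\|$. The last inequality, applied to $eg$, shows that $\sigma_2(g)=\|g^{-1}\|/\|g\|$ is bounded away from zero on $\Gamma$. This contradicts Lemma \ref{generic}(b).
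\end{proof}

\begin{prop}\label{small}
A Zariski dense group $\Gamma<\SL(3,\RR)$ with $\delta(\Gamma)\le1/2$ is escaping.
\end{prop}

\begin{proof}
Let $B$ be a ball around the origin, and put
\[ d(\xi)=\#\{\gamma\in\Gamma:\sigma_2(\gamma)\le1,\ \xi\gamma\in B\},\qquad B_N=\{\xi\in B:d(\xi)\le N\}. \]
By Lemma \ref{blowup} the sets $B_N$ exhaust $B$ up to a null set. Suppose that $\xi\gamma_1,\dots,\xi\gamma_n\in B_N$ with distinct $\gamma_i$. For $i\ne j$, at least one of $\gamma_i^{-1}\gamma_j$ and $\gamma_j^{-1}\gamma_i$ has $\sigma_2\le1$. It is then counted by $d(\xi\gamma_i)$ or by $d(\xi\gamma_j)$, respectively. Hence $n(n-1)/2\le nN$, that is, $n\le2N+1$. As $\Gamma$ preserves Lebesgue measure,
\[ \int_{B_N}\#\{\gamma:\xi\gamma\in B\}\,d\xi=\int_B\#\{\gamma:\xi\gamma^{-1}\in B_N\}\,d\xi\le(2N+1)\,{\rm vol}(B). \]
So almost every point of $B$ returns to $B$ only finitely often, and $B$ was arbitrary.
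\end{proof}

\section{Groups of large growth}

Now let $\Gamma<\SL(3,\RR)$ be discrete and Zariski dense with $\delta(\Gamma)>1/2$. We shall find a family of planes, of Hausdorff dimension greater than one, whose points can be moved arbitrarily close to the origin.

A {\bf block} is a finite nonempty set $A\subset\Gamma$ on which each of $\|a\|$ and $\|a^{-1}\|$ varies by a factor of at most $2$. We write $\kappa(A)$ for the maximum of $\kappa$ on $A$. The set $\{\kappa\le T\}$ is a union of $O(\log^2T)$ blocks. So for $0<s<\delta(\Gamma)$ there are blocks with
\begin{equation}\label{block}
\#A\ge\kappa(A)^s,\qquad\kappa(A)\text{ arbitrarily large.}
\end{equation}

For any blocks $A,B$ there are $e\in E$ and a block $A*B\subset AeB$ of aligned products such that
\begin{equation}\label{product}
\#(A*B)\ge C^{-1}\,\#A\,\#B,\qquad\kappa(A*B)\le C\kappa(A)\kappa(B),
\end{equation}
where $C\ge1$ depends only on $\Gamma$. Indeed, a single $e$ aligns a proportion at least $1/\#E$ of the pairs $(a,b)$. By Lemma \ref{cancel}, boundedly many of these pairs give the same product. Finally the products fall into boundedly many blocks, and we keep the largest.

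The first application allows us to pass to a subgroup that lies in the dilation group itself. Compare \cite{GT} for related results on normal subgroups.

\begin{lemma}\label{comm}
We have $\delta([\Gamma,\Gamma])>1/2$.
\end{lemma}

\begin{proof}
Fix $1/2<s<\delta(\Gamma)$. Using (\ref{block}) with a slightly larger exponent, choose a block $A$ with $\#A/C\ge T^s$, where $T=C\kappa(A)>1$. Put $A_1=A$ and $A_{n+1}=A_n*A$. Then $\#A_n\ge T^{ns}$ and $\kappa(A_n)\le T^n$.

The elements of $A_n$ are products of at most $2n$ elements of the finite set $A\cup E$. They therefore lie in $n^{O(1)}$ cosets of $[\Gamma,\Gamma]$. Let $B_n$ be the largest part of $A_n$ in one coset, and form $B_n*B_n^{-1}\subset B_neB_n^{-1}$. The set $(B_n*B_n^{-1})e^{-1}$ lies in $[\Gamma,\Gamma]$. It has at least $cT^{2ns}n^{-O(1)}$ elements, all with $\kappa\le CT^{2n}$. Hence $\delta([\Gamma,\Gamma])\ge s$.
\end{proof}

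Matrices act from the left on the projective plane $\PP^2$ of column vectors. We represent its points by unit vectors and use the distance $|x\wedge y|$.

\begin{lemma}\label{semigroup}
There are a finite set $S\subset\Gamma$ generating a Zariski dense group, a closed disc $\cC\subset\PP^2$ with $S\cC\subset\cC$, and constants $c>0$ and $h_0>h_1$ with the following properties. If $w$ is a product of $n\ge1$ elements of $S$, and $\nu$ is the uniform probability measure on $S$, then
\begin{itemize}
\item[(i)] $|wx|\ge c\|w\|$ for all $x\in\cC$;
\item[(ii)] $\sigma_2(w)\le2^{-n}$ and $\sigma_1(w)/\sigma_2(w)\le e^{nh_1}$;
\item[(iii)] $\nu^{*n}(\{w\})\le e^{-nh_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $1/2<s<\delta(\Gamma)$ and blocks $A_m$ with $T_m=\kappa(A_m)\to\infty$ and $\#A_m\ge T_m^s$. By Lemma \ref{generic}(b) there are $g_m\in\Gamma$ with $\sigma_2(g_m)\to0$. Repeating terms of this sequence, we arrange that $\kappa(g_m)=T_m^{o(1)}$. The block $B_m=(A_m*A_m^{-1})*\{g_m\}$ has at least $cT_m^{2s}$ elements. Uniformly on it,
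\begin{equation}\label{shape}
\sigma_1=T_m^{1+o(1)},\qquad\sigma_2=T_m^{o(1)},\qquad\sigma_3=T_m^{-1+o(1)},\qquad\sigma_2\to0.
\end{equation}
Cover the unit sphere of the matrix space by $(\log T_m)^{O(1)}$ sets of diameter $1/\log T_m$. After passing to subsets and to a subsequence, we may assume that $\#B_m\ge T_m^{2s-o(1)}$ and that
\[ b/\|b\|\to P,\qquad b^{-1}/\|b^{-1}\|\to Q \]
uniformly for $b\in B_m$. By (\ref{shape}), $P$ and $Q$ have rank one.

Let $U=\{e\in\Gamma:PeP\ne0,\ Qe^{-1}Q\ne0\}$. Two nonempty Zariski open subsets of $\SL(3,\RR)$ have a common point in $\Gamma$, so $U^{-1}U=\Gamma$. Since $\Gamma$ has a finitely generated Zariski dense subgroup \cite{Ti}, there is a finite set $E_0\subset U$ such that $E_0^{-1}E_0$ generates a Zariski dense group. We take $S=B_mE_0$ for large $m$. The group it generates contains $E_0^{-1}E_0$. From now on all constants are independent of $m$.

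Choose two small closed discs $\cC\subset{\rm int}\,\cC'$, centred at the range of $P$, such that $Pex\ne0$ for all $e\in E_0$ and $x\in\cC'$. For large $m$, every element of $S$ maps $\cC'$ into $\cC$. So does every product of such elements, and Lemma \ref{cone} gives (i). For any two products $w,w'$ it follows that
\[ \|ww'\|\ge c^2\|w\|\,\|w'\|. \]
The same argument applies to the inverse transposes of the elements of $S$, with the transpose of $Q$ in place of $P$. After decreasing $c$, we thus also have
\[ \|(ww')^{-1}\|\ge c^2\|w^{-1}\|\,\|w'^{-1}\|. \]

Consequently $\sigma_i(s_1\cdots s_n)$ differs from $\prod_j\sigma_i(s_j)$ by a factor of at most $C^n$. By (\ref{shape}), this gives (ii) for large $m$, with $e^{h_1}=T_m^{1+o(1)}$. The two inequalities also allow us to apply Lemma \ref{cancel}: the product $s_1\cdots s_n$ determines $s_1$ up to a bounded number $N$ of possibilities. By induction it has at most $N^n$ representations of length $n$. This is (iii), with $e^{h_0}=\#S/N\ge T_m^{2s-o(1)}$. As $2s>1$, we have $h_0>h_1$ for large $m$.
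\end{proof}

We recall the facts about random walks that we need. Let $\nu$ be a finitely supported probability measure whose support generates a discrete Zariski dense subgroup of $\SL(3,\RR)$. It has Lyapunov exponents $\lambda_1>\lambda_2>\lambda_3$ and a unique stationary probability measure $\mu$ on $\PP^2$. By a theorem of Guivarc'h \cite[Theorem 14.1]{BQ}, there is $\beta>0$ such that
\begin{equation}\label{holder}
\mu\{x:{\rm dist}(x,\ell)\le r\}\le Cr^\beta\quad\text{for all projective lines $\ell$ and all $r>0$.}
\end{equation}
Put $\chi=\lambda_1-\lambda_2$. For a product $w$ of elements of the support, let $J_w=d(w\mu)/d\mu$. The random walk entropy and the Furstenberg entropy are
\[ h_{\rm RW}=-\lim_{n\to\infty}\frac1n\sum_w\nu^{*n}(\{w\})\log\nu^{*n}(\{w\}),\qquad h_{\rm F}=\sum_s\nu(\{s\})\int\log J_s\,d(s\mu). \]

\begin{thm}[\cite{Ra,LL,LPX}]\label{lpx}
The measure $\mu$ is exact dimensional. If $h_{\rm RW}\ge\chi$, then
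\[ \dim\mu=1+\frac{h_{\rm F}-\chi}{\lambda_1-\lambda_3}\ge1. \]
\end{thm}

Exact dimensionality and the formula $\dim\mu=d+(h_{\rm F}-d\chi)/(\lambda_1-\lambda_3)$ are due to Rapaport and to Ledrappier and Lessa. Here $d\le\dim\mu$ is the dimension of a typical projection of $\mu$ to a projective line. Li, Pan and Xu \cite[Theorem 1.8]{LPX} proved that $d=\min\{1,h_{\rm RW}/\chi\}$. Their separation hypothesis holds for discrete groups.

We need the strict inequality $\dim\mu>1$. This takes a further argument, since $h_{\rm F}$ can be smaller than $h_{\rm RW}$.

\begin{lemma}\label{dimension}
For the measure $\nu$ of Lemma \ref{semigroup} we have $\dim\mu>1$.
\end{lemma}

\begin{proof}
By (ii) and (iii), $\chi\le h_1<h_0\le h_{\rm RW}$. Suppose that the lemma fails. Then $\dim\mu=1$ and $h_{\rm F}=\chi$, by Theorem \ref{lpx}.

The measure $\mu$ is carried by the invariant compact set $\cC$. Property (i) gives ${\rm diam}(w\cC)\le C\sigma_2(w)/\sigma_1(w)$. Let $s_1,s_2,\dots$ be independent with law $\nu$, and put $w_n=s_1\cdots s_n$. Let $x_n$ be the almost surely unique point of $\bigcap_{j>n}s_{n+1}\cdots s_j\cC$. It has law $\mu$, it is independent of $w_n$, and $x_0=w_nx_n$. By the chain rule and the ergodic theorem, almost surely
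\[ \frac1n\log J_{w_n}(x_0)=\frac1n\sum_{j=1}^n\log J_{s_j}(x_{j-1})\longrightarrow h_{\rm F}=\chi. \]

Fix a small $\eta>0$, and put $r=e^{-n(\chi-\eta)}$ and $b=e^{-n(\chi-2\eta)}$. For $w\in S^n$ let
\[ G_w=\{x\in w\cC:e^{n(\chi-\eta)}\le J_w(x)\le e^{n(\chi+\eta)},\ \mu(B(x,r))\le b\}, \]
where $B(x,r)$ is the closed ball. Call $w$ good if
\[ (w\mu)(G_w)\ge\tfrac12,\qquad{\rm diam}(w\cC)\le r,\qquad\big|\log\|w\|-n\lambda_1\big|\le\eta n. \]
The limit above and exact dimensionality show that $x_0\in G_{w_n}$ with probability tending to $1$. Together with the convergence to the Lyapunov exponents, this shows that $w_n$ is good with probability at least $1/2$ for large $n$. By (iii), there are at least $e^{nh_0}/2$ good group elements. Each of them satisfies
\[ \mu(G_w)\ge\tfrac12e^{-n(\chi+\eta)}=pb,\qquad\text{where }p=\tfrac12e^{-3\eta n}. \]

Some point $x$ therefore lies in $G_w$ for $M\ge e^{n(h_0-\chi-\eta)}/4$ good elements $w$, and we consider only these. Their sets $G_w$ lie in $B(x,r)$, which has measure at most $b$. The Cauchy--Schwarz inequality yields
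\[ \sum_{w,w'}\mu(G_w\cap G_{w'})\ge M^2p^2b. \]
Every term is at most $b$. So for some $w$ there are at least $Mp^2/2$ elements $w'$ with $\mu(G_w\cap G_{w'})\ge p^2b/2$.

For such a $w'$ put $g=w'^{-1}w$. Then
\[ \mu\{y\in\cC:gy\in\cC\}\ge(w\mu)(G_w\cap G_{w'})\ge\tfrac12e^{n(\chi-\eta)}p^2b=\tfrac18e^{-5\eta n}. \]
For $y$ in this set, (i) gives $c\|w'\|\,|gy|\le|wy|\le\|w\|$, so that $|gy|\le Ce^{2\eta n}$. All unit vectors with this property lie within $Ce^{2\eta n}/\|g\|$ of one projective line. By (\ref{holder}) we obtain
\[ \|g\|\le Ce^{(2+5/\beta)\eta n}. \]
Comparison with Haar measure shows that a discrete subgroup of $\SL(3,\RR)$ has at most $CT^D$ elements of norm at most $T$, where $D$ is absolute. Hence
\[ \tfrac1{32}e^{n(h_0-\chi-7\eta)}\le Mp^2/2\le Ce^{D(2+5/\beta)\eta n}. \]
Since $h_0>\chi$, this is false for small $\eta$ and large $n$.
\end{proof}

\begin{prop}\label{large}
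Let $\Gamma<\SL(3,\RR)$ be discrete and Zariski dense with $\delta(\Gamma)>1/2$. There is a finitely generated subgroup $\Gamma_0$ such that the orbit $\xi\Gamma_0$ accumulates at the origin for all $\xi$ in a set of positive measure. In particular, neither $\Gamma_0$ nor $\Gamma$ is escaping.
\end{prop}

\begin{proof}
Let $\Gamma_0$ be generated by the set $S$ of Lemma \ref{semigroup}, and let $L$ be the support of $\mu$. By Lemma \ref{dimension}, $L$ has Hausdorff dimension greater than $1$. The same holds for its intersection $L_0$ with one of the three standard affine charts, say the one consisting of the columns with entries $(x,y,1)$.

Marstrand's theorem \cite{Ma} says that almost every linear projection of a planar Borel set of dimension greater than $1$ has positive length. So for almost all $(\xi_1,\xi_2)$, the set $\{-\xi_1x-\xi_2y:(x,y)\in L_0\}$ has positive length. By Fubini's theorem, the closed set
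\[ Y=\{\xi:\xi f=0\text{ for some }f\in L\} \]
has positive measure.

Let $\xi\ne0$ and $\xi f=0$, with $f\in L$. By stationarity $L\subset S^n\cC$ for every $n$, so $f=wx/|wx|$ for some $w\in S^n$ and $x\in\cC$. For every unit column vector $y$, properties (i) and (ii) give
\[ |\xi wy|\le|\xi|\,|wy\wedge f|\le|\xi|\,\frac{\sigma_1(w)\sigma_2(w)}{c\,\sigma_1(w)}\le C2^{-n}|\xi|. \]
Thus $|\xi w|\le C2^{-n}|\xi|$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Undecidability in higher dimensions}

A natural way to specify a discrete dilation group is by a finite list of generators with rational entries. In dimension at least four, admissibility cannot be computed from such a list.

\begin{thm}\label{undec}
Let $k\ge4$. No algorithm decides, given finitely many matrices generating a group $\Gamma<\SL(k,\ZZ)$, whether $2^{\ZZ}\Gamma$ is admissible. The set of lists for which it is admissible is not even recursively enumerable. The same holds for weak admissibility of $\Gamma$, and for the type I property of the regular representation of $\RR^k\rtimes\Gamma$.
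\end{thm}

We use Mihailova's fibre products, a standard source of undecidable problems for matrix groups \cite{Mi,BK}. The point is to embed them so that the full direct product is not escaping, while the other fibre products that occur are.

\begin{proof}
By Lemma \ref{escape} and Remark \ref{planch}, each of the three properties means that $\Gamma$ is escaping. Adding an identity block does not affect this, so let $k=4$.

\medskip\noindent{\em The presentations.}
Let $K_0$ be a finitely presented group with unsolvable word problem, and let $K$ be its free product with a free group $\langle x_1,x_2\rangle$. The Adian--Rabin construction \cite[Lemma 3.6]{Mi} computes from each word $\omega$ in the generators of $K_0$ a finite presentation of a group $Q_\omega$. Its generators are those of $K$ and three more. If $\omega=1$ in $K_0$, then $Q_\omega$ is trivial. Otherwise the natural map $K\to Q_\omega$ is injective. We list the generators as $x_1,x_2,y_1,\dots,y_d$, with $d$ independent of $\omega$.

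\medskip\noindent{\em The matrices.}
For an integer $N\ge2$ to be fixed below, put
\[ u=\begin{pmatrix}1&3\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\3&1\end{pmatrix},\qquad z=u^Nvu^N, \]
and
\[ x_1=u,\qquad x_2=vuv^{-1},\qquad y_i=v^{2i}zv^{-2i}\quad(1\le i\le d). \]
Let $F$ be the group generated by the $x_i$ and $y_i$, and let $F_1=\langle x_1,x_2\rangle$.

For $n\ne0$, the matrix $u^n$ maps the cone $\{|x|\le|y|\}$ into $\{|y|\le|x|/2\}$, and multiplies the maximum norm on it by at least $3|n|-1$. The same holds for $v^n$ with the coordinates exchanged. So $u,v$ generate a free group, and $\|z^n\|\ge N^{|n|}$. Moreover, by Lemma \ref{cone}, $\|w_1\cdots w_m\|\ge c^m\prod_j\|w_j\|$ for nontrivial reduced words $w_j$ in $u,v$, provided that at each junction a power of $u$ meets a power of $v$.

A reduced word in the $x_i$ and $y_i$ has the form
\[ a=a_0y_{i_1}^{n_1}a_1\cdots y_{i_m}^{n_m}a_m, \]
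where $a_j\in F_1$, $n_j\ne0$, and $i_j\ne i_{j+1}$ if $a_j$ is empty. A nonempty $a_j$ equals $v^\epsilon a_j'v^{-\epsilon'}$, where $\epsilon,\epsilon'\in\{0,1\}$ and $a_j'$ begins and ends with a power of $u$. In $a$, the words $a_j'$ and $z^{n_j}$ are thus separated by nonzero powers of $v$. It follows that $F$ is free on the $x_i$ and $y_i$, and that
\begin{equation}\label{words}
\|a\|\ge c^{m+1}\prod_{j=0}^m\|a_j\|\prod_{j=1}^mN^{|n_j|},
\end{equation}
with $c$ independent of $N$.

Write $a\mapsto\bar a$ for the quotient map $F\to Q_\omega$, and put
\[ \Gamma_\omega=\{(a,b)\in F\times F:\bar a=\bar b\}. \]
This group is generated by the pairs $(x_i,x_i)$, $(y_i,y_i)$ and $(R,1)$, where $R$ runs through the relators of $Q_\omega$. We let $(a,b)$ act on real $2\times2$ matrices by $X\mapsto a^{-1}Xb$. This map has norm $\|a\|\,\|b\|$. We obtain an embedding of $\Gamma_\omega$ in $\SL(4,\ZZ)$, with generators computable from $\omega$. The words $\omega\ne1$ do not form a recursively enumerable set. So it suffices to show that, for one fixed $N$, the group $\Gamma_\omega$ is escaping iff $\omega\ne1$.

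The group $F_1$ is a finitely generated nonelementary Fuchsian group of the second kind with a parabolic element. By Beardon's theorems \cite{Be1,Be2}, the abscissa of convergence $\delta_1$ of its Poincar\'e series $\sum_{a\in F_1}\|a\|^{-2s}$ satisfies $1/2<\delta_1<1$. Each of the two cases uses one of these inequalities.

\medskip\noindent{\em The case $\omega\ne1$.}
Let $\lambda$ be the regular representation of $Q_\omega$, and put
\[ T=\sum_{a\in F_1}\|a\|^{-1}\lambda(\bar a),\qquad T'=\sum_{i=1}^d\sum_{n\ne0}N^{-|n|}\lambda(\bar y_i^{\,n}). \]
Clearly $\|T'\|\le2d/(N-1)$. Since $F_1$ embeds in $Q_\omega$, the norm of $T$ is the norm of convolution by $\|a\|^{-1}$ on $\ell^2(F_1)$, which does not depend on $\omega$. By Herz's majorization principle \cite{He}, convolution by a nonnegative function $f$ on a discrete subgroup of $\SL(2,\RR)$ has norm at most $C\sum_af(a)\Xi(a)$. Here $\Xi(a)\le C\|a\|^{-1}(1+\log\|a\|)$ is the Harish-Chandra function. Thus $\|T\|<\infty$, because $\delta_1<1$. We fix $N$ so that $\|T\|\cdot2d/(N-1)<c$.

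Put $\phi(q)=\sum_{\bar a=q}\|a\|^{-1}$ for $q\in Q_\omega$. By (\ref{words}), $\phi$ is bounded pointwise by the function
\[ \sum_{m\ge0}c^{-m-1}T(T'T)^m{\bf 1}_{\{1\}}\in\ell^2(Q_\omega). \]
Therefore $\sum_{(a,b)\in\Gamma_\omega}(\|a\|\,\|b\|)^{-1}=\sum_q\phi(q)^2<\infty$, and $\Gamma_\omega$ is escaping by Lemma \ref{escape}(c).

\medskip\noindent{\em The case $\omega=1$.}
Now $\Gamma_\omega$ contains $F_1\times F_1$. Fix a point $o$ of the hyperbolic upper half plane. Consider the boundary points $x$ for which the geodesic ray $[o,x)$ stays at bounded distance from $F_1o$. They form a $\sigma$-compact set of dimension $\delta_1$ \cite{FeMe,BJ}. Choose a compact subset $L\subset\RR$ of dimension greater than $1/2$.

For small $|\theta|$, the map $m_\theta(y)=y/(\theta y+1)$ is bi-Lipschitz on $L$, so $L\times m_\theta(L)$ has dimension greater than $1$. By Marstrand's theorem, $L-t\,m_\theta(L)$ has positive length for almost every $t>0$. The maps $y\mapsto t\,m_\theta(y)+t'$ parametrize an open subset of ${\rm PSL}(2,\RR)$. Hence there is a set of positive measure of matrices $X$ with $\det X>0$ whose M\"obius map sends some $y\in L$ to some $x\in L$.

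For such an $X$, the rays $[o,x)$ and $X[o,y)$ are asymptotic. So there are infinitely many $(a,b)\in F_1\times F_1$ for which the distance from $ao$ to $Xbo$ stays bounded. The matrices $a^{-1}Xb$ all have the same determinant, so they are bounded. Thus $\Gamma_\omega$ is not escaping.
\end{proof}

\section*{Concluding remarks}

Theorem \ref{main} leaves out the groups in dimension three that virtually preserve a line, a plane or a quadratic form up to scalars. The examples in Section 1 show that they need a different criterion. The theorem also says nothing about the decay of the wavelets. The function (\ref{psi}) is explicit, but in general we only know that it is measurable.

Theorem \ref{undec} excludes algorithms. It does not exclude a criterion in terms of growth exponents, and the groups in its proof are not Zariski dense. In odd dimension $k=2m+1$ there is a natural candidate for such a criterion. Put $\kappa_m(\gamma)=\|{\wedge^m}\gamma\|\,\|{\wedge^m}\gamma^{-1}\|$. For a ball $B$, the set $B\cap B\gamma$ has measure at most $C\kappa_m(\gamma)^{-1/2}$. So $\Gamma$ is escaping if its growth exponent with respect to $\kappa_m$ is less than $1/2$. Our arguments for the critical case and for the converse use that the contracted subspaces are hyperplanes, and we have not extended them to $m\ge2$.

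\medskip\noindent
{\bf Conjecture:} A Zariski dense discrete group $\Gamma<\SL(2m+1,\RR)$ is weakly admissible iff $\sum_{\gamma\in\Gamma}\kappa_m(\gamma)^{-s}<\infty$ for all $s>1/2$.

\appendix

\section{Products of matrices}

The following statements are variants of familiar tools; see \cite{AMS,Qu,BQ}. We include the short proofs.

\begin{lemma}\label{generic}
Let $\Gamma<\SL(3,\RR)$ be Zariski dense.
\begin{itemize}
\item[(a)] There are a finite set $E\subset\Gamma$ and $c>0$ such that for all real $3\times3$ matrices $A,B,A',B'$, some $e\in E$ satisfies
\[ \|AeB\|\ge c\|A\|\,\|B\|,\qquad\|B'e^{-1}A'\|\ge c\|A'\|\,\|B'\|. \]
\item[(b)] $\inf_{g\in\Gamma}\sigma_2(g)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) we may assume that the four matrices have norm one. Since $\SL(3,\RR)$ spans the matrix algebra, $AeB\ne0$ and $B'e^{-1}A'\ne0$ are nonempty Zariski open conditions on $e$. Hence some $e\in\Gamma$ satisfies both. The set of quadruples is compact, and (a) follows.

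If (b) fails, then $\sigma_2$ is bounded above and away from zero, since $\sigma_2(g^{-1})=\sigma_2(g)^{-1}$. The middle eigenvalue of each $g\in\Gamma$ then has modulus $\lim_n\sigma_2(g^n)^{1/n}=1$. If it is real, it equals $\pm1$. If not, its conjugate is also an eigenvalue, and the third eigenvalue is $1$. So $\det(g^2-I)$ vanishes on $\Gamma$, contrary to Zariski density.
\end{proof}

\begin{lemma}\label{cancel}
Let $\Gamma<\SL(3,\RR)$ be discrete and $K\ge1$. There is $N=N(\Gamma,K)$ with the following property. For every $w\in\SL(3,\RR)$ and all $\alpha,\beta>0$, there are at most $N$ factorizations $w=au$ with $a\in\Gamma$ and
\[ K^{-1}\le\frac{\|a\|}{\alpha},\ \frac{\|a^{-1}\|}{\beta}\le K,\qquad\|a\|\,\|u\|\le K\|w\|,\qquad\|a^{-1}\|\,\|u^{-1}\|\le K\|w^{-1}\|. \]
\end{lemma}

\begin{proof}
Write $w=O\,{\rm diag}(\sigma_1(w),\sigma_2(w),\sigma_3(w))\,O'$ with $O,O'\in{\rm SO}(3)$. Let $b_1,b_2,b_3$ be the rows of $O^{-1}a=O^{-1}wu^{-1}$, and let $y$ be the first column of its inverse $uw^{-1}O$. Then
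\[ |b_1|\le\sigma_1(a),\qquad|b_3|\le\sigma_3(w)\|u^{-1}\|\le K\sigma_3(a),\qquad|y|\le\|u\|/\|w\|\le K/\sigma_1(a). \]
Since $b_1y=1$ and $b_2y=0$, the distance from $b_1$ to $\RR b_2$ is at least $\sigma_1(a)/K$. Together with $|b_1\wedge b_2|\le\sigma_1(a)\sigma_2(a)$, this gives $|b_2|\le K\sigma_2(a)$.

So with $D={\rm diag}(\alpha,\beta/\alpha,1/\beta)$, the matrix $D^{-1}O^{-1}a$ lies in a compact subset of $\SL(3,\RR)$ depending only on $K$. For any two factorizations $w=au=a'u'$, the element $a^{-1}a'\in\Gamma$ therefore also lies in such a compact set, and discreteness gives the bound.
\end{proof}

\begin{lemma}\label{cone}
Let $\cC,\cC',\mathcal D$ be nonempty compact subsets of a real projective space. Suppose that $\cC\subset{\rm int}\,\cC'$ and that $\mathcal D$ misses some hyperplane. There is $c>0$ such that every invertible matrix $w$ with $w\cC'\subset\mathcal D$ satisfies $|wx|\ge c\|w\|$ for all unit vectors $x$ representing points of $\cC$.
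\end{lemma}

\begin{proof}
Choose a unit row vector $\ell$ with $|\ell y|\ge c|y|$ on $\mathcal D$. As $\cC'$ has nonempty interior,
\[ \|w\|\le C\max_{x\in\cC'}|wx|\le C|\ell w|. \]
The kernel of $\ell w$ misses $\cC'$, so its distance from $\cC$ is bounded below independently of $w$. Hence $|wx|\ge|\ell wx|\ge c|\ell w|$ for $x\in\cC$.
\end{proof}

\end{document}
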